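# The maximal model geometries of dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the six-dimensional Thurston geometries and determine which have compact quotients. Apart from products, there are 55 individual geometries and five countable families. The proof rests on a normal form and a maximality criterion valid in every dimension. It also corrects the five-dimensional list, which omits one geometry and contains one space that is not a model geometry.

## 1. Results

A *geometry* is a simply connected space $M=G/K$, where $G$ is a connected Lie group acting faithfully and $K$ is compact. It is a *model geometry* if some lattice of $G$ acts freely on $M$; then $G$ is unimodular. It is *maximal* if no larger group makes $M$ a geometry.

**Previous work.** Maximal model geometries were classified by Thurston [Th] in dimension 3, by Filipkiewicz [Fi] in dimension 4, and by Geng [G1] in dimension 5. In dimension 6 I know only of partial results, such as Morozov's list of nilpotent Lie algebras (see [dG]) and Bock's study of lattices in solvable groups [Bo]. In arbitrary dimension, Gordon and Wilson [GW] determined the isometry groups of unimodular split solvable groups. Gordon and Jablonski [GJ] studied maximal symmetry for further classes of Lie groups.

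The new results are Theorems A, B and C below.

### 1.1. A normal form in every dimension

A *base* is a pair $B=(\mathfrak p,\mathfrak h)$ with the following properties:

- $\mathfrak p$ is real semisimple, possibly zero;
- $\mathfrak h$ is a self-normalizing subalgebra of the Lie algebra $\mathfrak u$ of a maximal compact subgroup $U$ of $P=\operatorname{Int}\mathfrak p$;
- $\mathfrak h$ contains no nonzero ideal of $\mathfrak p$.

We also write $B$ for the corresponding simply connected homogeneous space, and $\tilde P$ for the universal cover of $P$. Let $\mathfrak p_n$ and $\mathfrak p_c$ be the sums of the noncompact and of the compact simple ideals of $\mathfrak p$.

A *datum* $\mathcal D=(B,\mathfrak r,\rho,\chi)$ consists of a base and:

- a unimodular solvable Lie algebra $\mathfrak r$ that is *split*, meaning that all adjoint eigenvalues are real;
- a homomorphism $\rho:\mathfrak p\to\operatorname{Der}\mathfrak r$ vanishing on $\mathfrak p_c$;
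- a homomorphism $\chi:\mathfrak h\to\mathfrak z$, where $\mathfrak z$ is the space of $\mathfrak p$-invariant central elements of $\mathfrak r$, whose graph $\mathfrak h_\chi$ generates a closed subgroup $H_\chi\subset\mathfrak z\times\tilde P$.

Let $A(\mathcal D)$ be the real algebraic group of automorphisms of $\mathfrak r$ that commute with $\rho$ and fix $\chi(\mathfrak h)$ pointwise. Let $C$ be a maximal compact connected subgroup of it, which is unique up to conjugacy. Define $M(\mathcal D)$ by
$$\mathfrak g=\mathfrak r\rtimes(\mathfrak p\oplus\mathfrak c),\qquad \mathfrak k=\mathfrak h_\chi\oplus\mathfrak c .$$
Its dimension is $\dim\mathfrak r+\dim B$.

Call $\mathcal D$ *absorbable* if there is a linear surjection $q:\mathfrak r\to\mathfrak v$, with $\mathfrak v$ abelian and possibly zero, such that:

- $q$ kills $[\mathfrak g,\mathfrak r]$;
- $(\mathfrak v\oplus\mathfrak p,\mathfrak h_{q\chi})$ is a geometry whose group can be properly enlarged to that of a base $B'=(\mathfrak p',\mathfrak h')$ with $\mathfrak p'_n=\mathfrak p_n$.

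Such an enlargement changes only the compact ideals.

**Theorem A.** *In every dimension, $\mathcal D\mapsto M(\mathcal D)$ is a bijection from isomorphism classes of non-absorbable data to isomorphism classes of maximal geometries with unimodular group.*

### 1.2. The list

If a factor of $B$ is $S^2$ or $\mathbb H^2$, let $\xi$ generate its isotropy algebra, normalized to rotate the tangent plane at unit speed. Let $\mathfrak n_3$ have the bracket $[x_1,x_2]=x_3$, and let $\mathfrak n_4$ have in addition $[x_1,x_3]=x_4$. Let $W_d$ be the irreducible $d$-dimensional representation of $\mathfrak{sl}_2\mathbb R$, viewed as an abelian Lie algebra. We let $\mathfrak{sl}_2\mathbb R$ act on $\mathfrak n_3=W_2\oplus\mathbb Rx_3$ in the usual way.

**I. Bases ($\mathfrak r=0$).** These are:

- the irreducible symmetric spaces $S^n$ ($2\le n\le6$), $\mathbb{CP}^2$, $\mathbb{CP}^3$, $SU_3/SO_3$, $SO_5/(SO_3\times SO_2)$, and their noncompact duals;
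- $T^1\mathbb H^3=PSL_2\mathbb C/SO_2$, of dimension 5;
- the six-dimensional spaces $SU_3/T^2$, $SU_{2,1}/T^2$, $SO^0_{4,1}/U_2$ and $(SL_2\mathbb C\times SU_2)/\Delta SU_2$.

**II. Data with $\rho=0$ and $\chi\neq0$.** Here $\chi(\mathfrak h)$ is the one-dimensional centre of $\mathfrak r$. The algebra $\mathfrak{sol}^4_1$ is defined in V.

| $B$ | $\mathfrak r$ | dimension | parameter |
|---|---|---|---|
| $\mathbb H^2$; $\mathbb{CH}^2$ | $\mathbb R$ | 3; 5 | |
| $S^2$ or $\mathbb H^2$ | $\mathfrak n_3$ | 5 | |
| $S^2$ or $\mathbb H^2$ | $\mathfrak n_4$ or $\mathfrak{sol}^4_1$ | 6 | |
| $S^2\times S^2$ | $\mathbb R$ | 5 | $\alpha\in(0,1]\cap\mathbb Q$ |
| $\mathbb H^2\times S^2$ | $\mathbb R$ | 5 | $\alpha>0$ |
| $\mathbb H^2\times\mathbb H^2$ | $\mathbb R$ | 5 | $\alpha\in(0,1]$ |

In the last three rows, $\chi(\xi_1)=\alpha$ and $\chi(\xi_2)=1$.

**III. Data with $B=\mathbb H^2$ and $\rho\ne0$.**

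| $\mathfrak r$ | $\chi(\xi)$ | dimension | names |
|---|---|---|---|
| $W_2$; $W_3$ | $0$ | 4; 5 | $\mathbb F^4$; $T^1\mathbb E^{1,2}$ |
| $W_4$ or $W_2\oplus W_2$ | $0$ | 6 | |
| $\mathfrak n_3$ | $ax_3$, $a\in\{0,1,-1\}$ | 5 | $\mathbb F^5_a$ |
| $W_2\oplus\mathbb Rz$ | $z$ | 5 | $\mathbb R^2\rtimes\widetilde{SL_2}$ |
| $W_3\oplus\mathbb Rz$ or $\mathfrak n_3\oplus\mathbb Rz$ | $z$ | 6 | |

In IV and V the base is a point, so $M=(R\rtimes C)/C$. Throughout, $R$ is the simply connected group of $\mathfrak r$.

**IV. The indecomposable nonabelian nilpotent Lie algebras.** In dimensions 3, 4, 5, 6 there are 1, 1, 6, 24 of them, and all have rational forms [dG].

**V. Non-nilpotent solvable Lie algebras.** Unlisted brackets are zero.

*Type A.* Let $\mathsf A(\mathfrak a,\lambda,z)=\mathfrak a\oplus\langle e_+,e_-\rangle$, where $\mathfrak a$ is a subalgebra, $[x,e_\pm]=\pm\lambda(x)e_\pm$ for $x\in\mathfrak a$, and $[e_+,e_-]=z$. The triples are:

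- in dimension 4, $(\mathbb R^2,x_1^*,x_2)$, which gives $\mathfrak{sol}^4_1$;
- in dimension 5, $(\mathfrak n_3,x_1^*,0)$ and $(\mathfrak n_3,x_1^*,x_3)$;
- in dimension 6, $(\mathfrak n_3\oplus\mathbb Rx_4,x_4^*,x_3)$, $(\mathfrak n_3\oplus\mathbb Rx_4,x_1^*,x_4)$, and $(\mathfrak n_4,\lambda,z)$ with $\lambda\in\{x_1^*,x_2^*\}$ and $z\in\{0,x_4\}$.

*Type B.* Let $E$ be a product of number fields of total degree $m$. For an integral unit $u\in E$ put $\operatorname{Log}u=(\log|\iota u|)_{\iota:E\to\mathbb C}\in\mathbb R^m$. A *unit subspace* is a subspace $\Pi\subset\mathbb R^m$ that is spanned by such vectors for some $E$ and lies in no coordinate hyperplane. We take it up to permutation of coordinates and let it act on $\mathbb R^m$ by diagonal matrices. The algebras are:

- $\mathsf B(\Pi)=\mathbb R^m\rtimes\Pi$ with $m+\dim\Pi\le6$. For $m=2$ this is $\mathfrak{sol}^3$. We omit $\mathfrak{sol}^3\oplus\mathfrak{sol}^3$.
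- $\mathsf B'(\Pi)=\mathbb R^3\rtimes\mathfrak n_3$, where $\mathfrak n_3$ acts through a surjection onto a unit subspace $\Pi\subset\mathbb R^3$. The surjection is unique up to $\operatorname{Aut}\mathfrak n_3$.

*Types C and D.* These have basis $t,y,e_\pm,f_\pm$, except that $\mathsf D_0$ has no $y$. Here $c,\epsilon\in\{0,1\}$.

| | $[t,e_\pm]$ | $[t,f_\pm]$ | other brackets |
|---|---|---|---|
| $\mathsf C_1(b)$ | $\pm e_\pm$ | $\pm bf_\pm$ | $[e_+,e_-]=y$ |
| $\mathsf C_2(b)$ | $\pm e_\pm$ | $\pm bf_\pm$ | $[e_+,e_-]=[f_+,f_-]=y$ |
| $\mathsf D_0$ | $\pm e_\pm+f_\pm$ | $\pm f_\pm$ | |
| $\mathsf D_1$ | $\pm e_\pm+f_\pm$ | $\pm f_\pm$ | $[e_+,e_-]=y$ |
| $\mathsf D_2$ | $\pm e_\pm+f_\pm$ | $\pm f_\pm$ | $[e_+,f_-]=[e_-,f_+]=y$ |
| $\mathsf D_{c,\epsilon}$ | $\pm(e_\pm+cf_\pm)$ | $\pm f_\pm$ | $[y,e_\pm]=f_\pm$, $[e_+,e_-]=\epsilon y$ |

The parameter is $b=\log\nu/\log\mu$ with $\mu,\nu>1$. For $\mathsf C_1$ we require $\mu+\mu^{-1},\nu+\nu^{-1}\in\mathbb Z$. For $\mathsf C_2$ we require $\nu\le\mu$ and $(x-\mu)(x-\mu^{-1})(x-\nu)(x-\nu^{-1})\in\mathbb Z[x]$.

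**Theorem B.** *The maximal model geometries of dimension at most six are exactly the products $\mathbb E^l\times M_1\times\dots\times M_s$ of dimension at most six with each $M_i$ in I–V. The entries of I–V are pairwise non-isomorphic, and the factorization is unique up to order.*

The six-dimensional entries are $10+4+4+24+13=55$ individual geometries and five countable families. The families are $\mathbb R^5\rtimes\mathbb R$, $\mathbb R^4\rtimes\mathbb R^2$, $\mathsf B'(\Pi)$ with $\Pi$ a line, $\mathsf C_1(b)$ and $\mathsf C_2(b)$.

**Theorem C.** *Such a product has a compact quotient manifold if and only if it has no factor of the following two kinds:*

1. *an entry of II with $\alpha$ irrational;*
2. *an entry of III with $\rho(\mathfrak p)\mathfrak r\cong W_2$ or $W_4$.*

**Corrections in dimension five.** Theorem B differs from Theorem 1.1 of [G1, Part III] in three ways.

- The geometries $\mathbb F^5_1$ and $\mathbb F^5_{-1}$ are distinct. The reflection used there to identify them also reverses the centre of $\mathfrak n_3$.
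- $A_{5,9}^{-1,-1}$ is not a model geometry. The absence of lattices in the simply connected group was known [Bo]. We exclude them in the full isometry group.
- The integrality condition for $A_{5,7}^{1,-1-a,-1+a}$ must allow non-real units. Geng's proof allows them, but his statement does not.

Theorem C also shows that $T^1\mathbb E^{1,2}$ has compact quotients and that $\mathbb R^2\rtimes\widetilde{SL_2}$ has none, contrary to the listing in [NZ, §2].

## 2. The normal form

A geometry is determined by its pair $(\mathfrak g,\mathfrak k)$. A pair arises from a geometry exactly when $\mathfrak k$ contains no nonzero ideal and generates a closed subgroup of the simply connected group $\tilde G$ with compact adjoint image.

An *enlargement* is a geometry $(\mathfrak g',\mathfrak k')$ with $\mathfrak g\subset\mathfrak g'$, $\mathfrak g+\mathfrak k'=\mathfrak g'$ and $\mathfrak g\cap\mathfrak k'=\mathfrak k$. Then $G\subset G'$ act on the same manifold, and $G$ is closed because it acts properly. Maximal enlargements exist, since $\dim K'\le\binom{\dim M}{2}$.

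We use the following results.

**(F1)** A compact subgroup of a real algebraic group lies in a reductive complement to the unipotent radical [Mo].

**(F2)** A compact group of automorphisms of a real Lie algebra preserves a Levi subalgebra. Any two invariant Levi subalgebras are conjugate by some $\exp\operatorname{ad}v$ with $v$ fixed by the group [Mo, Ta].

**(F3)** If the Levi factor of a connected Lie group has no compact simple factor, then a lattice meets the radical and the nilradical in lattices. It also projects to lattices in the two quotients (Mostow, Wang; see [Ra, Chs. III, VIII] and [G2]).

Call a geometry *saturated* if $\operatorname{Ad}K$ is a maximal compact connected subgroup of $\operatorname{Aut}(\mathfrak g,\mathfrak k)$.

**Lemma 2.1.** (a) *A maximal geometry is saturated.*

(b) *Let $(\mathfrak g',\mathfrak k')$ enlarge a unimodular geometry $(\mathfrak g,\mathfrak k)$. Then $G'$ is unimodular. If $(\mathfrak g,\mathfrak k)$ is saturated, every $x\in\mathfrak g'$ with real adjoint eigenvalues lies in $\mathfrak g$.*

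*Proof.* (a) Let $K_1\supset\operatorname{Ad}K$ be compact and connected in $\operatorname{Aut}(\mathfrak g,\mathfrak k)$. Then $\tilde G\rtimes K_1$ acts on $M$, and its effective quotient has compact stabilizer, the image of $K_1$. By maximality each element of $K_1$ acts on $M$ as an element of $K$. The two then induce the same automorphism of $\mathfrak g$.

(b) Since $G$ is unimodular, $G'/G$ has a relatively invariant measure whose multiplier is the modular character of $G'$. The space $G'/G=K'/K$ is compact, so this character is trivial and the measure is invariant.

We now use the Furstenberg–Dani proof of Borel density [Da]. Every orbit of $\exp(t\operatorname{ad}x)$ in a Grassmannian of $\mathfrak g'$ converges as $t\to\infty$, so recurrent points are fixed. By Poincaré recurrence, $\operatorname{Ad}(g)\mathfrak g$ is fixed for almost every coset $gG$, and hence for all. Thus $x$ normalizes $\mathfrak g$.

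The connected normalizer of $\mathfrak g$ in $G'$ has a compact connected stabilizer that embeds in $\operatorname{Aut}(\mathfrak g,\mathfrak k)$. By saturation this stabilizer is $K$, so the connected normalizer is $G$. ∎

**Proposition 2.2.** *Each $M(\mathcal D)$ is a saturated unimodular geometry, and it determines $\mathcal D$ up to isomorphism.*

*Proof.* Unimodularity and closedness of the stabilizer are immediate. The adjoint image of the stabilizer is compact because linear semisimple groups have finite centre. An ideal inside $\mathfrak k$ projects to zero in $\mathfrak p$, so it lies in $\mathfrak c$. It commutes with $\mathfrak r$, so it is zero.

The following subspaces are determined by $(\mathfrak g,\mathfrak k)$:

- $\mathfrak r$, the set of elements of the radical with real adjoint eigenvalues;
- $\mathfrak r+\mathfrak c$, the largest ideal inside $\mathfrak r+\mathfrak k$;
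- $\mathfrak c=\mathfrak k\cap(\mathfrak r+\mathfrak c)$.

Moreover, $\mathfrak p$ is a $K$-invariant Levi subalgebra of the centralizer of $\mathfrak c$. By (F2) it is unique up to an automorphism of $\mathfrak g$ fixing $\mathfrak k$ pointwise. Since $\mathfrak h_\chi=\mathfrak k\cap(\mathfrak r+\mathfrak p)$, the datum is determined.

Let $K_1\supset\operatorname{Ad}K$ be compact and connected in $\operatorname{Aut}(\mathfrak g,\mathfrak k)$. By (F2) we may assume that it preserves $\mathfrak p$, as well as $\mathfrak r$ and $\mathfrak c$. The normalizer $N_P(\mathfrak h)$ is algebraic and stable under the Cartan involution. Hence $H=N_U(\mathfrak h)^0$, whose Lie algebra is $\mathfrak h$, is a maximal compact connected subgroup of it. So $K_1$ acts on $\mathfrak p$ through $H$. It acts on $\mathfrak c$ by inner automorphisms, since it is connected and normalizes $C\subset GL(\mathfrak r)$.

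Thus $K_1=(\operatorname{Ad}K)K_2$, where $K_2$ is the subgroup acting trivially on $\mathfrak p\oplus\mathfrak c$. The group $K_2$ embeds in $A(\mathcal D)$ and centralizes $C$. Therefore $K_2^0$ lies in the centre of $C$, and $K_1=\operatorname{Ad}K$. ∎

**Proposition 2.3.** *Every maximal unimodular geometry is some $M(\mathcal D)$.*

*Proof.* We use the compact torus of an algebraic hull, in the spirit of [GW]. By (F1), the Lie algebra of the Zariski closure of $\operatorname{Ad}G$ is
$$\mathfrak n\rtimes(\mathfrak l\oplus\mathfrak t\oplus\mathfrak d),\qquad \operatorname{ad}\mathfrak k\subset\mathfrak l\oplus\mathfrak t .$$
Here $\mathfrak n$ belongs to the unipotent radical and $\mathfrak l$ is semisimple, while $\mathfrak t$ and $\mathfrak d$ belong to a compact torus $T$ and a split torus. Passing to the algebraic hull does not change the derived algebra, so $\mathfrak l\subset\operatorname{ad}\mathfrak g$.

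The torus $T$ fixes the centre $\mathfrak z(\mathfrak g)$ pointwise and commutes with $\operatorname{ad}\mathfrak k$. For $\tau\in T$ and $x\in\mathfrak k$ we therefore have $\tau^ix=x+iz$ for all integers $i$, with $z$ central. Compactness gives $z=0$. By saturation, $\mathfrak t\subset\operatorname{ad}\mathfrak k$.

Put $\mathfrak r=\operatorname{ad}^{-1}(\mathfrak n+\mathfrak d)$, a unimodular split solvable ideal. The subalgebra $\operatorname{ad}^{-1}(\mathfrak l+\mathfrak t)$ contains $\mathfrak k$ and acts completely reducibly on $\mathfrak g$, so it is reductive. It equals $\mathfrak z(\mathfrak g)\oplus\mathfrak l_0\oplus\mathfrak t_0$ with $\mathfrak l_0$ semisimple and $\mathfrak t_0\subset\mathfrak k$.

Let $\mathfrak c_0$ be the sum of $\mathfrak t_0$ and the simple ideals of $\mathfrak l_0$ contained in $\mathfrak k$. Let $\mathfrak p$ be the sum of the other simple ideals. Since $\mathfrak k\cap\mathfrak z(\mathfrak g)=0$,
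$$\mathfrak g=\mathfrak r\rtimes(\mathfrak p\oplus\mathfrak c_0),\qquad \mathfrak k=\mathfrak h_\chi\oplus\mathfrak c_0$$
for a subalgebra $\mathfrak h\subset\mathfrak p$ and a homomorphism $\chi:\mathfrak h\to\mathfrak z(\mathfrak g)$. The group $H_\chi$ is closed because the stabilizer in $\tilde G$ is. The algebra $\mathfrak c_0$ acts faithfully on $\mathfrak r$ because $\mathfrak k$ contains no nonzero ideal.

The algebra $\mathfrak h$ contains no simple ideal of $\mathfrak p$, since $\chi$ would vanish on it. Choose $U$ containing the image $H$ of $K$ in $P$. The group $N_U(\mathfrak h)^0$ acts on $H$ by inner automorphisms, so it preserves $\chi$. Its connected lift to $\operatorname{Ad}G$ is compact and preserves $\mathfrak k$. Saturation gives $N_U(\mathfrak h)^0=H$. Hence $B=(\mathfrak p,\mathfrak h)$ is a base.

Write the action of $\mathfrak p$ on $\mathfrak r$ as $\rho+\rho_c$, where $\rho$ vanishes on $\mathfrak p_c$ and $\rho_c$ vanishes on $\mathfrak p_n$. Then $\mathcal D=(B,\mathfrak r,\rho,\chi)$ is a datum. The algebra $\mathfrak c_0+\rho_c(\mathfrak p)$ generates a compact subgroup of $A(\mathcal D)$; choose $C$ to contain it. The map $(v,x,c)\mapsto(v,x,c+\rho_c(x))$ exhibits $M(\mathcal D)$ as an enlargement. By maximality it is an isomorphism. ∎

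## 3. Maximality and products

Write $\mathfrak h^{ab}=\mathfrak h/[\mathfrak h,\mathfrak h]$. The next lemma is a standard argument on factorizations of compact groups (compare [On]).

**Lemma 3.1.** *Let $q$ and $B'$ be as in the definition of absorbability, and put $\iota(x)=q\chi(x)+x\in\mathfrak h'$ for $x\in\mathfrak h$. Then $(q\chi,\iota):\mathfrak h^{ab}\to\mathfrak v\oplus\mathfrak h'^{ab}$ is an isomorphism.*

*Proof.* Let $G_1/K_1=G'/K'$ be the two geometries. Choose a maximal compact subgroup $U'\supset K'$ of $G'$ and put $U_1=G_1\cap U'$. Since $\mathfrak v\oplus\mathfrak p_c\subset\mathfrak p'_c$, the Lie algebras of $U'$ and $U_1$ are $\mathfrak u_n\oplus\mathfrak p'_c$ and $\mathfrak u_n\oplus\mathfrak v\oplus\mathfrak p_c$ for some $\mathfrak u_n\subset\mathfrak p_n$.

As $U'=U_1K'$, there is a fibration $K_1\to U_1\times K'\to U'$. Tensor its homotopy sequence with $\mathbb R$ and use $\pi_2(U')=0$. This gives an exact sequence
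$$0\to\mathfrak h^{ab}\to\mathfrak u_n^{ab}\oplus\mathfrak v\oplus\mathfrak h'^{ab}\to\mathfrak u_n^{ab}\to0 .$$
The last map is the identity on $\mathfrak u_n^{ab}$, and the lemma follows. ∎

**Proof of Theorem A.** It remains to show that $M(\mathcal D)$ is non-maximal exactly when $\mathcal D$ is absorbable.

*Suppose $M(\mathcal D)$ is not maximal.* By Lemma 2.1 and Proposition 2.3 it has a proper enlargement $M(\mathcal D')$. The ideal $\mathfrak r'+\mathfrak p'_n$ is spanned by elements with real adjoint eigenvalues, so it lies in $\mathfrak g$. The description of $\mathfrak r$ in Proposition 2.2 gives $\mathfrak r'\subset\mathfrak r$.

The algebra $\mathfrak g/\mathfrak r'$ is the sum of $\mathfrak p'_n$ and a subalgebra of the compact algebra $\mathfrak p'_c\oplus\mathfrak c'$. It is therefore reductive, and $\mathfrak v=\mathfrak r/\mathfrak r'$ is central in it. Let $q:\mathfrak r\to\mathfrak v$ be the quotient map.

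Through the projection $\mathfrak g'\to\mathfrak p'$, the algebra $\mathfrak g$ acts transitively on $B'$, with isotropy $\mathfrak r'+\mathfrak k$ and kernel $\mathfrak r'+\mathfrak c$. Thus $B'$ enlarges $(\mathfrak v\oplus\mathfrak p,\mathfrak h_{q\chi})$ and has the same noncompact ideals.

Suppose this enlargement is not proper. Then $\mathfrak r=\mathfrak r'$ and $\mathfrak r+\mathfrak p_n=\mathfrak r+\mathfrak p'_n$. Write $x\in\mathfrak p_c$ as $v+x'+c'$ with $v\in\mathfrak r$, $x'\in\mathfrak p'_c$ and $c'\in\mathfrak c'$. Both $x$ and $x'$ centralize $\mathfrak r$. So $c'=-\operatorname{ad}v$ has real eigenvalues on $\mathfrak r$, and $c'=0$.

Hence $\mathfrak r+\mathfrak p=\mathfrak r+\mathfrak p'$, and intersecting with $\mathfrak k'$ gives $\mathfrak h_\chi=\mathfrak h'_{\chi'}$. Now (F2), applied to $\operatorname{Ad}H_\chi$, gives $\mathcal D\cong\mathcal D'$. This contradicts $\dim\mathfrak g<\dim\mathfrak g'$. So $\mathcal D$ is absorbable.

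*Suppose $\mathcal D$ is absorbable.* By Lemma 3.1 we can write $\chi=\phi q\chi+\chi'\iota$ with homomorphisms $\phi:\mathfrak v\to\chi(\mathfrak h)$ and $\chi':\mathfrak h'\to\chi(\mathfrak h)$. Applying $q$ gives $q\phi=1$ and $q\chi'=0$. Put $\mathfrak r'=\ker q$ and identify $\mathfrak v$ with the central subspace $\phi(\mathfrak v)$. Then
$$\mathfrak g=\mathfrak r'\rtimes(\mathfrak v\oplus\mathfrak p\oplus\mathfrak c)\subsetneq\mathfrak g'':=\mathfrak r'\rtimes(\mathfrak p'\oplus\mathfrak c),$$
where $\mathfrak p'_c$ acts trivially on $\mathfrak r'$.

The subalgebra $\mathfrak k''=\mathfrak h'_{\chi'}\oplus\mathfrak c$ satisfies $\mathfrak g+\mathfrak k''=\mathfrak g''$ and $\mathfrak g\cap\mathfrak k''=\mathfrak k$. It contains no nonzero ideal and generates a compact group of automorphisms of $\mathfrak g''$. So $\mathfrak g''$ is an algebra of local Killing fields of a $G$-invariant metric on $M$. On a simply connected analytic Riemannian manifold, local Killing fields extend globally [No]. Since $M$ is complete, its connected isometry group is larger than $G$. ∎

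Direct sums of data are defined in the obvious way. Let $\mathcal E=(\mathrm{point},\mathbb R,0,0)$, so that $M(\mathcal E^l)=\mathbb E^l$.

**Lemma 3.2.** *If $\mathcal D_1$ has no summand $\mathcal E$, then $M(\mathcal D_1\oplus\mathcal D_2)=M(\mathcal D_1)\times M(\mathcal D_2)$.*

*Proof.* For any datum put $\mathfrak b=[\mathfrak r,\mathfrak r]+\rho(\mathfrak p)\mathfrak r+\chi(\mathfrak h)$. The hypothesis says that $\mathfrak z_1\subset\mathfrak b_1$. For the sum, consider the linear maps $\delta$ with $\delta\mathfrak r\subset\mathfrak z$, $\delta\mathfrak z\subset\mathfrak b$ and $\delta\mathfrak b=0$. They form an ideal $I$ of $\operatorname{Lie}A(\mathcal D_1\oplus\mathcal D_2)$ consisting of nilpotent maps.

An off-diagonal block $\mathfrak r_i\to\mathfrak r_j$ of an element of this Lie algebra kills $\mathfrak b_i$ and takes values in $\mathfrak z_j$. It therefore lies in $I$. So the identity component of $A(\mathcal D_1\oplus\mathcal D_2)$ is generated by $A(\mathcal D_1)^0\times A(\mathcal D_2)^0$ and a normal unipotent subgroup. We may thus take $C=C_1\times C_2$. ∎

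The group $\operatorname{Per}\chi=H_\chi\cap\mathfrak z$ is a homomorphic image of $\pi_2(B)$, and $H_\chi$ is closed exactly when $\operatorname{Per}\chi$ is discrete. Contractible factors of $B$ contribute nothing to it, and a factor $S^2$ contributes $4\pi\mathbb Z\chi(\xi)$. The map $M(\mathcal D)\to B$ is a principal bundle with group $R/\operatorname{Per}\chi$.

## 4. Bases and absorption up to dimension six

**Lemma 4.1.** *The indecomposable bases of dimension at most six are those in I and the three exceptional bases $G_2/SU_3$, $SO_5/U_2$ and $SU_2^3/\Delta SU_2$.*

*Proof.* The proper subalgebras of codimension at most six in compact simple Lie algebras are classical (see [On]):

| algebra | subalgebras |
|---|---|
| $\mathfrak{su}_2$ | $0$, $\mathfrak{so}_2$ |
| $\mathfrak{su}_3$ | $\mathfrak u_2$, $\mathfrak{su}_2$, $\mathfrak{so}_3$, $\mathfrak t^2$ |
| $\mathfrak{so}_5$ | $\mathfrak{so}_4$, $\mathfrak{so}_3\oplus\mathfrak{so}_2$, $\mathfrak u_2$ |
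| $\mathfrak g_2$ | $\mathfrak{su}_3$ |
| $\mathfrak{so}_6$ | $\mathfrak{so}_5$, $\mathfrak u_3$ |
| $\mathfrak{so}_7$ | $\mathfrak{so}_6$ |

All are self-normalizing except $0\subset\mathfrak{su}_2$ and $\mathfrak{su}_2\subset\mathfrak{su}_3$. Only $0\subset\mathfrak{su}_2$ has nonabelian centralizer.

Let $\mathfrak s_i$ be the simple ideals of $\mathfrak u$. Since $\mathfrak h$ is self-normalizing, it contains the centre of $\mathfrak u$. It also contains the projections of its own centre to each $\mathfrak s_i$.

A simple ideal of $\mathfrak h$ that lies in no single $\mathfrak s_i$ commutes with every $\mathfrak h\cap\mathfrak s_i$. By the table, it projects nontrivially only to factors $\mathfrak{su}_2$, and the complementary ideal of $\mathfrak h$ projects trivially to those factors. So $(\mathfrak u,\mathfrak h)$ is a direct sum of a pair of codimension zero, self-normalizing pairs from the table, and pairs $(\mathfrak{su}_2^j,\Delta)$ with $j=2,3$.

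We have $\dim B=\dim P/U+\dim U/H$. If all summands of positive codimension lie in $\mathfrak p_c$, then $B$ is the product of $P/U$ and the compact bases just found.

Otherwise, such a summand involves a noncompact simple ideal whose symmetric space has dimension 3 or 4. That ideal is $\mathfrak{sl}_2\mathbb C$, $\mathfrak{so}_{4,1}$ or $\mathfrak{su}_{2,1}$. In the first case $U/H$ is locally $S^2$ or $S^3$, and in the other two it is $S^2$. These give the four noncompact nonsymmetric spaces in I. ∎

**Proposition 4.2.** *A datum of dimension at most six is absorbable if and only if $B=B_1\times B_2$, where either*

(a) *$B_1$ is exceptional, or*

(b) *$B_1$ is $S^2$, $\mathbb{CP}^2$ or $T^1\mathbb H^3$, and $\chi(\mathfrak h_1)\not\subset[\mathfrak r,\mathfrak r]+\rho(\mathfrak p)\mathfrak r+\chi(\mathfrak h_2)$.*

*In particular, in these dimensions a direct sum is absorbable exactly when one of its summands is.*

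*Proof.* The exceptional bases are enlarged by $S^6$, $\mathbb{CP}^3$ and $S^3\times S^3$.

In case (b) we have $\rho(\mathfrak p_1)=0$, because $\mathfrak p_1$ is compact or $\dim\mathfrak r=1$. So $(B_1,\mathbb R,0,\chi|_{\mathfrak h_1})$ is a summand. By Lemma 3.2, $M(\mathcal D)$ has a factor $U_2/U_1$, $U_3/U_2$ or $(SL_2\mathbb C\times U_1)/\Delta U_1$. These are enlarged by $S^3$, $S^5$ and $(SL_2\mathbb C\times SU_2)/\Delta SU_2$. In both cases Theorem A gives absorbability.

Conversely, let $q$ and $B'$ witness absorbability.

*Case $\mathfrak v=0$.* The four noncompact nonsymmetric spaces in I are the only bases in this range on which $\mathfrak p_n$ has non-contractible orbits. Each is determined among them by $\mathfrak p_n$ and its dimension. Hence neither $B$ nor $B'$ is one of them. It follows that the compact factors of $B$ and $B'$ are distinct compact bases on the same manifold.

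Compact bases of dimension at most six are distinguished by their integral cohomology rings, apart from the three enlargements above. Indeed, the cohomology groups leave only two further ambiguities:

- For $\mathbb{CP}^3$, the quadric $SO_5/(SO_3\times SO_2)$ and $S^2\times S^4$, a generator of $H^2$ has cube $\pm1$, $\pm2$ and $0$ respectively.
- $S^2\times\mathbb{CP}^2$ has a nonzero class in $H^2$ with square zero, and $SU_3/T^2$ has none.

So (a) holds.

*Case $\mathfrak v\ne0$.* The fibre $\mathfrak v/\operatorname{Per}(q\chi)$ of $B'\to B$ is compact, since it is closed and $\mathfrak v\subset\mathfrak p'_c$. So $q\chi$ is nonzero on some non-contractible indecomposable factor $B_1$ of $B$. As $\dim B\le5$, this factor is $S^2$, $\mathbb{CP}^2$ or $T^1\mathbb H^3$.

If $q\chi(\mathfrak h_1)\not\subset q\chi(\mathfrak h_2)$, then (b) holds. Otherwise $\mathfrak h_2^{ab}\ne0$, so $B_1=S^2$ and $B_2$ is a surface, and $q\chi$ is nonzero on both factors. Lemma 3.1 gives $\dim\mathfrak v=1$ and $\mathfrak h'^{ab}\neq0$. Since $\dim B'=5$ and $\mathfrak p'_c\ne0$, Lemma 4.1 shows that $B'$ has a surface factor. It therefore has an invariant integrable plane field.

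We finish as in [G1, Part III]. The only invariant plane fields of $(\mathfrak v\oplus\mathfrak p,\mathfrak h_{q\chi})$ come from the invariant complements $\mathfrak m_i$ of $\mathfrak h_i$ in $\mathfrak p_i$. Neither is integrable, because $[\mathfrak m_i,\mathfrak m_i]=\mathfrak h_i\not\subset\mathfrak h_{q\chi}+\mathfrak m_i$. This is a contradiction. ∎

## 5. Solvable model geometries

**Proposition 5.1.** *Let $\mathfrak r$ be unimodular and split solvable, of dimension at most six. Suppose $R\rtimes C$ has a lattice for some compact connected $C\subset\operatorname{Aut}R$. Then $\mathfrak r$ is a direct sum of an abelian algebra and algebras from IV and V.*

*Proof.* We may assume that $\mathfrak r$ is not nilpotent. Let $\mathfrak n$ be its nilradical and put $k=\dim\mathfrak r/\mathfrak n$. We use Galois conjugacy of eigenvalues, as [Fi], [Bo] and [G1] do for particular groups.

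**Step 1: a rational grading.** By Auslander's theorem [Ra, 8.24], the closure of the image of the lattice in $C$ has solvable identity component. So a finite-index subgroup $\Gamma$ is a lattice in $Q=R\rtimes T$ for some torus $T$.

Triangularize the action of $Q$ on $\mathfrak r_{\mathbb C}$. The diagonal weights are real on $\mathfrak r$ and imaginary on $\operatorname{Lie}T$. Hence the nilradical of $Q$ is $N=\exp\mathfrak n$, and $Q/N\cong\mathbb R^k\times T$. By (F3), $\Gamma\cap N$ gives $\mathfrak n$ a rational structure on which $\Gamma$ acts by integral matrices. Also, $\Gamma$ projects to a lattice in $\mathbb R^k=\mathfrak r/\mathfrak n$.

Choose $\gamma\in\Gamma$ on whose image distinct weights of $\mathfrak r$, including zero, take distinct values. After passing to a power, the eigenvalues of $\operatorname{Ad}\gamma|_{\mathfrak r}$ generate a torsion-free group. Let $\sigma$ be the semisimple part of this automorphism, and put
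$$\mathfrak a=\ker(\sigma-1),\qquad V=\operatorname{im}(\sigma-1)\subset\mathfrak n,\qquad m=\dim V.$$
Then $\mathfrak r=\mathfrak a\oplus V$, and both $V$ and $\mathfrak a\cap\mathfrak n$ are rational.

The subalgebra $\mathfrak a$ preserves each eigenspace $V_\mu\subset\mathfrak r_{\mathbb C}$ of $\sigma$. Intersect the $Q$-invariant flag with $V_\mu$. This shows that $\mathfrak a$ has a single weight $\lambda_\mu$ on $V_\mu$, characterized by $\lambda_\mu(\gamma)=\log|\mu|$. In particular $\mathfrak a$ is nilpotent. The weights span $(\mathfrak r/\mathfrak n)^*$ and sum to zero when counted with multiplicity. Thus
$$1\le k\le\min(m-1,\,6-m).$$

The eigenvalues on $V$ are algebraic units of norm 1, infinite order and degree at least 2. The quadratic ones are real. Galois conjugates have equal multiplicities. Since $m\le5$, either all eigenvalues on $V$ are simple, or $m=4$ and they are $\mu,\mu,\mu^{-1},\mu^{-1}$ with $\mu$ quadratic.

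**Step 2: $[V,V]\subset\mathfrak a\cap\mathfrak n$.** We have $[V_\mu,V_\nu]\subset V_{\mu\nu}$, which settles the case of double eigenvalues.

For simple eigenvalues, define the depth of $\mu$ to be the depth of the line $V_\mu$ in the lower central series of $\mathfrak n_{\mathbb C}$. Depth is Galois invariant. Suppose $[V_\mu,V_\nu]\ne0$ with $\mu,\nu,\mu\nu\ne1$. Then $\mu\ne\nu$, and $\mu\nu$ is deeper than both.

There are at most two Galois orbits, so $\mu,\nu$ lie in one and $\mu\nu$ lies in the other. If $\mu$ is quadratic, then $\mu\nu=1$. If $\mu$ is cubic, then $\mu\nu$ is the inverse of the third conjugate, so it is cubic and $m\ge6$. Both are contradictions.

**Step 3: $m=2$.** Here $\mathfrak r=\mathsf A(\mathfrak a,\lambda,z)$, where $\lambda\neq0$ vanishes on $[\mathfrak a,\mathfrak a]$ and on $z$. The Jacobi identity makes $z$ central in $\mathfrak a$. Rescaling $e_+$ rescales $z$. There are four possibilities for $\mathfrak a$.

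- If $\mathfrak a$ is abelian, then $\mathfrak r$ is the sum of an abelian algebra and $\mathfrak{sol}^3$ or $\mathfrak{sol}^4_1$.
- If $\mathfrak a=\mathfrak n_3$, we can arrange $\lambda=x_1^*$ and $z\in\{0,x_3\}$.
- Let $\mathfrak a=\mathfrak n_3\oplus\mathbb Rx_4$. If $\lambda(x_4)\ne0$, we can arrange $\lambda=x_4^*$ and $z\in\{0,x_3\}$; the value $z=0$ gives $\mathfrak n_3\oplus\mathfrak{sol}^3$. Otherwise we can arrange $\lambda=x_1^*$ and $z\in\{0,x_3,x_4\}$; for the first two values $\mathbb Rx_4$ splits off.
- Let $\mathfrak a=\mathfrak n_4$. Its automorphisms induce all linear automorphisms of $\mathfrak a^{ab}$ that preserve $\mathbb Rx_2$. So we can arrange $\lambda\in\{x_1^*,x_2^*\}$ and $z\in\{0,x_4\}$.

**Step 4: $m\ge3$, simple eigenvalues, $[V,V]=0$.** The algebra $\mathfrak a$ acts diagonally on $V$, with image $\Pi$ of dimension $k\le2$. We claim that $\Pi$ is spanned by Log vectors of units.

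- If $k=1$, use the unit $\sigma$ of $E=\mathbb Q[\sigma|_V]$.
- If $(m,k)=(3,2)$, then $\Pi$ is the whole trace-zero plane. Apply Dirichlet's theorem to a totally real cubic field.
- If $(m,k)=(4,2)$, then $V=\mathfrak n$ is abelian. So $\Gamma$ acts on $V$ through an abelian group. It commutes with $\sigma$, and hence acts by units of $\mathbb Q[\sigma|_V]$. Their Log vectors span $\Pi$.

If a coordinate vanishes on $\Pi$, some eigenvalue has $\bar\mu=\mu^{-1}$. Its degree is then even and different from 2. So $m=4$, the weights are $0,0,\pm\lambda$, and $\mathfrak r$ is the sum of $\mathfrak{sol}^3$ and an abelian algebra.

Otherwise $\Pi$ is a unit subspace. If $\mathfrak a$ is abelian, $\mathfrak r$ is the sum of $\mathbb R^m\rtimes\Pi$ and an abelian algebra. If not, then $m=3$, $\mathfrak a=\mathfrak n_3$ and $\mathfrak r=\mathsf B'(\Pi)$.

**Step 5: $m\ge3$, simple eigenvalues, $[V,V]\neq0$.** Now $\mathfrak a\cap\mathfrak n\ne0$, so $m\le4$. Two eigenvalues have product 1, which excludes $m=3$. So $m=4$ and $\mathfrak a=\langle t,y\rangle$ with $y\in\mathfrak n$ rational. The bracket on $V$ is $\omega(\cdot,\cdot)y$ for a rational $\sigma$-invariant alternating form $\omega$. The map $\operatorname{ad}t$ is diagonal, with entries proportional to the numbers $\log|\mu|$, and $y$ is central.

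If $\omega$ has rank 2, its radical is a rational invariant plane. Then all eigenvalues are quadratic and $\mathfrak r=\mathsf C_1(b)$.

If $\omega$ has rank 4, the eigenvalues are $\mu^{\pm1},\nu^{\pm1}$ with $|\mu|\ge|\nu|\ge1$. Put $b=\log|\nu|/\log|\mu|$.

- If $b=0$, we get $\mathsf A(\mathfrak n_3\oplus\mathbb Rx_4,x_4^*,x_3)$.
- If $b=1$, we get $\mathsf C_2(1)$.
- If $0<b<1$, the eigenvalues have distinct moduli and so are real. Squaring them shows that $b$ is an admissible parameter, and $\mathfrak r=\mathsf C_2(b)$.

**Step 6: double eigenvalues.** Here $k=1$ and $V=V_+\oplus V_-$, where the two real planes are Galois conjugate. If $\dim\mathfrak r=5$, first multiply by $\mathbb Z\subset\mathbb R$. Thus $\mathfrak a=\langle t,y\rangle$ with $y\in\mathfrak n$ rational.

Let $D=\pm1$ on $V_\pm$. After scaling $t$ we have $\operatorname{ad}t|_V=D+L$ and $\operatorname{ad}y|_V=Y$, where $L$ and $Y$ are commuting nilpotent maps preserving $V_\pm$. Write $[v,w]=\beta(v,w)y$ for $v\in V_+$ and $w\in V_-$.

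*Suppose $Y=0$.* Then $\mathbb Ry$ is the centre of $\mathfrak r$, and $Q$ acts on $\mathfrak n/\mathbb Ry\cong V$ through the abelian group $Q/N$. Since $T$ acts semisimply, the unipotent part of $\gamma$ on this space is $\exp(sL)$ with $s\ne0$. So $sL$ is rational, and **$L$ has the same rank on $V_+$ and $V_-$**. This is what excludes $A_{5,9}^{-1,-1}$.

If $L=0$, then $\beta$ of rank 0, 1 or 2 gives $\mathsf B(\mathbb R(1,1,-1,-1))\oplus\mathbb R$, $\mathsf C_1(1)$ or $\mathsf C_2(1)$.

If $L\ne0$, choose bases with $Le_\pm=f_\pm$. Invariance of $\beta$ says that $\beta(f_+,f_-)=0$ and $\beta(f_+,e_-)=-\beta(e_+,f_-)$. If $\beta(e_+,f_-)\neq0$, add a multiple of $f_+$ to $e_+$ to make $\beta(e_+,e_-)=0$, and rescale. This gives $\mathsf D_2$. Otherwise we get $\mathsf D_1$ or $\mathsf D_0\oplus\mathbb R$.

*Suppose $Y\ne0$.* Since $Y$ is rational, it is nonzero on both planes. Choose bases with $Ye_\pm=f_\pm$. On each plane $L$ is a multiple of $Y$. After adding a multiple of $y$ to $t$ and rescaling $y$ and $f_\pm$, we have $L=cDY$ with $c\in\{0,1\}$.

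The Jacobi identity for $e_+,f_+,w$ gives $\beta(f_+,w)=0$, and similarly $\beta(v,f_-)=0$. Rescaling $V_+$ gives $\mathsf D_{c,\epsilon}$. ∎

**Proposition 5.2.** *The algebras in V are indecomposable and pairwise non-isomorphic. Every geometry in IV and V has a compact quotient manifold.*

*Proof.* Each algebra in V is presented as $\mathfrak a\oplus V$, with $\mathfrak a$ a Cartan subalgebra and $V$ the sum of the nonzero weight spaces. Cartan subalgebras of a solvable Lie algebra are conjugate. So $\mathfrak a$, its action on $V$, and the bracket $\Lambda^2V\to\mathfrak a$ are invariants. They separate the entries as follows.

- For $\dim V=2$, they determine $(\mathfrak a,\pm\lambda,\mathbb Rz)$ up to isomorphism. The two choices of $\lambda$ on a four-dimensional $\mathfrak a$ differ in whether $\ker\lambda$ is abelian.
- For diagonalizable actions with $\dim V\ge3$, they determine $\mathfrak a$ and $\Pi$, or the rank of the bracket and $b$.
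- In type D, they determine the rank of the bracket, whether $Y=0$, and whether some element of $\mathfrak a\setminus\mathfrak n$ acts semisimply.

In every entry the centre lies in the derived algebra, so there is no abelian summand. A decomposable entry would therefore be $\mathfrak{sol}^3\oplus\mathfrak n_3$ or $\mathfrak{sol}^3\oplus\mathfrak{sol}^3$. Neither is listed.

It remains to construct torsion-free cocompact lattices. For IV, use Malcev's criterion.

*Type B.* Choose units $u_i$ whose Log vectors form a basis of $\Pi$. After squaring them, $u_i$ acts on $E\otimes\mathbb R$ as $\exp(\operatorname{Log}u_i)\tau_i$. Here $\tau_i$ lies in the torus $T$ rotating the complex factors, which we may take inside $C$. Let $\Lambda$ be a lattice of $\Pi$, or of $\exp\mathfrak n_3$, that maps onto $\bigoplus\mathbb Z\operatorname{Log}u_i$. Let it act on $\mathcal O_E$ through the corresponding units. Then $\mathcal O_E\rtimes\Lambda$ is the required lattice in $R\rtimes T$.

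In the other types, $\mathfrak r=\mathfrak n\rtimes_\delta\mathbb R$. It suffices to find a rational form of $\mathfrak n$ in which $e^\delta$ is rational with integral characteristic polynomial. Indeed, $e^\delta$ has determinant 1, so it then preserves a $\mathbb Z$-lattice in that form. The exponential of this $\mathbb Z$-lattice generates an invariant lattice $\Delta\subset N$, and $\Delta\rtimes\mathbb Z$ is a lattice of $R$.

*Type C.* Take $\delta=(\log\mu)\operatorname{ad}t$. For $\mathsf C_1(b)$ and $\mathsf C_2(1)$, use a direct sum of two hyperbolic matrices in $SL_2\mathbb Z$, with the area form on one or both planes.

For $\mathsf C_2(b)$ with $b<1$, let $f$ be the defining quartic. Put $V_{\mathbb Q}=\mathbb Q[x]/(f)$, with the involution $\bar x=x^{-1}$. Multiplication by $x$ preserves the rational symplectic form $\operatorname{Tr}((x-x^{-1})u\bar v)$, as required.

*Types A and D.* In type A let $t$ be the basis vector dual to $\lambda$. Write $\operatorname{ad}t|_{\mathfrak n}=D+L$ for the Jordan decomposition. The normalizations in Steps 3 and 6 show that we may take $\delta=\log(2+\sqrt3)D+L$. Note that $(2+\sqrt3)^D=2+\sqrt3D$ on $V$.

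In type A, rescale $e_+$ so that $[e_+,e_-]=\sqrt3z$. Use the rational span of $e_++e_-$, $\sqrt3(e_+-e_-)$ and the $x_i$ in $\ker\lambda$.

In type D, define an involutive automorphism $\theta$ of $\mathfrak n$ by $\theta e_\pm=e_\mp$ and:

- $\theta f_\pm=f_\mp$ for $\mathsf D_0,\mathsf D_1,\mathsf D_2$, with $\theta y=-y$ for $\mathsf D_1$ and $\theta y=y$ for $\mathsf D_2$;
- $\theta f_\pm=-f_\mp$ and $\theta y=-y$ for $\mathsf D_{c,\epsilon}$.

Then $\theta$ commutes with $L$ and anticommutes with $D$. Let $\mathfrak n^\pm$ be its eigenspaces in the rational span of the given basis. The required rational form is $\mathfrak n^+\oplus\sqrt3\,\mathfrak n^-$. ∎

## 6. Proof of Theorem B

### 6.1. Completeness

Let $M(\mathcal D)$ be a maximal model geometry of dimension at most six. If $B$ is a point, apply Proposition 5.1 and Lemma 3.2.

Otherwise $\dim\mathfrak r\le4$. By the classification of Lie algebras of dimension at most four [PSWZ], $\mathfrak r$ is one of
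$$\mathbb R^j,\quad\mathfrak n_3,\quad\mathfrak n_3\oplus\mathbb R,\quad\mathfrak{sol}^3,\quad\mathfrak{sol}^3\oplus\mathbb R,\quad\mathfrak n_4,\quad\mathfrak{sol}_1^4,\tag{$*$}$$
or else $\mathfrak r=\mathbb R^3\rtimes_\delta\mathbb R$ with $\delta$ invertible and traceless.

**The case $\mathfrak r=\mathbb R^3\rtimes_\delta\mathbb R$.** Here $B$ is a surface, and $\chi=0$ because $\mathfrak r$ has no centre. Both $C$ and $\rho(\mathfrak p)$ commute with the non-scalar map $\delta$ on $\mathbb R^3$. In particular $C$ is abelian. The group $R\rtimes C$ has a lattice, by projection if $B=S^2$ and by (F3) if $B=\mathbb H^2$. So $\mathfrak r$ is in V.

If $\rho\ne0$, then $\mathbb R^3=W_2\oplus\mathbb R$, the map $\delta$ is proportional to $\operatorname{diag}(1,1,-2)$, and $C=1$. By (F3) we obtain a matrix in $SL_3\mathbb Z$ with eigenvalues $\mu,\mu,\mu^{-2}$, where $\mu>1$. This is impossible, since the simple eigenvalue would be a rational unit. So $\rho=0$, and $\mathcal D$ is a sum of listed data.

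**The cases $(*)$.** This class is closed under direct summands, and so is non-absorbability. We make no further use of the lattice, so we may assume that $\mathcal D$ is indecomposable. If $\mathfrak r=0$ or $B$ is a point, then $\mathcal D$ is $\mathcal E$ or is listed. Assume neither holds.

*Suppose $\rho=0$.* Then $\chi$ is nonzero on each indecomposable factor of $B$. So these factors are among $S^2,\mathbb H^2,\mathbb{CP}^2,\mathbb{CH}^2,T^1\mathbb H^3$.

Let $B$ be indecomposable, so that $\chi(\mathfrak h)=\mathbb Rz$.

- If $z\notin[\mathfrak r,\mathfrak r]$, indecomposability gives $\mathfrak r=\mathbb Rz$. Proposition 4.2 leaves $B=\mathbb H^2$ or $\mathbb{CH}^2$.
- If $z\in[\mathfrak r,\mathfrak r]$, then $\mathfrak r$ has nonzero centre and no abelian summand. So it is $\mathfrak n_3$, $\mathfrak n_4$ or $\mathfrak{sol}^4_1$, and $B$ is a surface. In each case $\operatorname{Aut}\mathfrak r$ is transitive on nonzero central elements, so $\chi$ is unique up to isomorphism.

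If $B$ is decomposable, it is a product of two surfaces. Then $\mathfrak r$ is abelian and equals $\chi(\mathfrak h)$. If $\dim\mathfrak r=2$ the datum decomposes, so $\mathfrak r=\mathbb R$. Isomorphisms can only rescale $\mathfrak r$, change the signs of the $\xi_i$, and interchange isomorphic factors. Discreteness of $\operatorname{Per}\chi$ forces $\alpha\in\mathbb Q$ for $S^2\times S^2$ and is no restriction otherwise. This gives II.

*Suppose $\rho\ne0$.* Then $\dim B\le4$. The algebras $\mathfrak{sl}_2\mathbb C$, $\mathfrak{so}_{4,1}$ and $\mathfrak{su}_{2,1}$ have no nontrivial real representation of dimension at most three. So some factor $\mathfrak{sl}_2\mathbb R$ acts nontrivially. A further factor of $B$ would force $\mathfrak r=W_2$ and $\chi=0$, and would split off. Thus $B=\mathbb H^2$.

The last four algebras in $(*)$ have solvable derivation algebras. By complete reducibility, $\mathfrak r=\mathfrak w\oplus\mathbb R^j$, with trivial action on $\mathbb R^j$ and
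$$\mathfrak w\in\{W_2,\ W_3,\ W_4,\ W_2\oplus W_2,\ \mathfrak n_3\}.$$
Put $z=\chi(\xi)$. If $z\notin\mathfrak w$, indecomposability gives $\mathfrak r=\mathfrak w\oplus\mathbb Rz$ with $\dim\mathfrak w\le3$. If $z\in\mathfrak w$, then $\mathfrak r=\mathfrak w$, and $z=0$ unless $\mathfrak w=\mathfrak n_3$ and $z=ax_3$.

In this last case, an isomorphism of data is given by some $g\in GL(W_2)$ normalizing $\mathfrak{so}_2$. It sends $x_3$ to $(\det g)x_3$ and $\xi$ to $\operatorname{sgn}(\det g)\xi$. It therefore replaces $a$ by $|\det g|\,a$, and there are exactly three classes. This gives III, and Lemma 3.2 finishes the proof of completeness.

### 6.2. Maximality and uniqueness

No listed datum satisfies (a) or (b) of Proposition 4.2. By Theorem A and Lemma 3.2, all products in Theorem B are maximal. The listed data are pairwise non-isomorphic by Proposition 5.2 and §6.1, so the geometries are too.

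The listed data are indecomposable. In II this holds because $\mathfrak r$ is indecomposable and $\chi$ is nonzero on each factor of $B$. In III it holds because $\rho(\mathfrak p)\mathfrak r$ and $\chi(\mathfrak h)$ generate $\mathfrak r$.

If a maximal $M(\mathcal D)$ is a product, its factors are maximal and unimodular, hence of the form $M(\mathcal D_i)$. Then $M(\mathcal D_1\oplus\mathcal D_2)$ enlarges $M(\mathcal D)$, so $\mathcal D\cong\mathcal D_1\oplus\mathcal D_2$. Thus the listed geometries are not products.

Given two factorizations of $(\mathfrak g,\mathfrak k)$ into indecomposable pairs, apply the Krull–Schmidt theorem to the adjoint module with its distinguished subspace $\mathfrak k$. It matches the factors so that the projections between matched factors are isomorphisms. These projections are Lie algebra homomorphisms, so the factorization is unique.

### 6.3. Quotient manifolds

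The groups in I are linear and semisimple, so they have torsion-free cocompact lattices by the theorems of Borel and Selberg [Ra]. Proposition 5.2 covers IV and V. For II and III we use the principal bundle $M\to B$.

*Entries not excluded by Theorem C.* Choose a torsion-free cocompact lattice $\Lambda\subset\operatorname{Int}\mathfrak p_n$. If $\rho\ne0$, take it from a torsion-free finite-index subgroup of the norm-one group of an order in an indefinite quaternion division algebra over $\mathbb Q$. That subgroup preserves a lattice in $W_3$ by conjugation, and a lattice in $W_2\oplus W_2$ by left multiplication. For $W_2\oplus W_2$, the semidirect product is already the required lattice.

In the other cases, the centre of $\tilde P_n$ acts on $M$ by translations in $\chi(\mathfrak h)$. Together with $\operatorname{Per}\chi$, these translations generate a cyclic group. When $B$ has two factors, this uses $\alpha\in\mathbb Q$. After rescaling by an automorphism of $R$, we may choose a $\Lambda$-invariant lattice $\Delta\subset R$ containing this cyclic group.

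Let $\tilde\Lambda$ be the preimage of $\Lambda$ in $\tilde P_n$. Then $\Delta\tilde\Lambda$ acts on $M$ through an extension of $\Lambda$ by $\Delta/\operatorname{Per}\chi$. This action is free, properly discontinuous and cocompact.

*The remaining entries.* We use free lattices, as Geng does. For each factor $\mathbb H^2$, lift a free finite-index subgroup of $SL_2\mathbb Z$ homomorphically to $\widetilde{SL_2}$. Let $\Lambda$ be the product of these lifts. It preserves a lattice $\Delta\subset R$ containing $\operatorname{Per}\chi$. For $W_d$ take integral binary forms, and for $\mathfrak n_3$ take $\exp(\mathbb Zx_1+\mathbb Zx_2+\frac12\mathbb Zx_3)$.

The group $(\Delta/\operatorname{Per}\chi)\rtimes\Lambda$ acts freely and properly discontinuously. The quotient fibres over $\Lambda\backslash B$ with compact fibre $\Delta\backslash R$. It has finite volume because $\tilde P$ preserves Haar measure on $R$.

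Products of model geometries are model geometries. This proves Theorem B and the existence half of Theorem C. ∎

## 7. The obstructions in Theorem C

Let $\Gamma$ be a cocompact lattice in the group $G$ of a product from Theorem B.

**A factor of the second kind.** The other factors have total dimension at most two. We project away a factor $S^2$ if there is one. Then (F3) applies and the nilradical is $R$, so $\Gamma$ preserves a lattice in $\mathfrak r^{ab}$. By cocompactness, the $G$-orbit of a nonzero rational vector of $\mathfrak r^{ab}$ is bounded away from zero.

The image of $G$ in $GL(\mathfrak r^{ab})$ is $SL_2\mathbb R\times C$ with $C$ abelian. By Borel density, this $SL_2$ is the derived group of the identity component of the Zariski closure of the image of $\Gamma$. It is therefore defined over $\mathbb Q$. So are its nontrivial isotypic subspace $W\cong W_2$ or $W_4$, and the curve of highest weight lines in $\mathbb P(W)$.

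This curve has genus zero and odd degree, namely 1 or 3, so it has a rational point. A split torus contracts the corresponding rational vector to zero. This is a contradiction.

**A factor with parameter $\alpha$.** Geng treated the five-dimensional geometry over $\mathbb H^2\times S^2$, and we extend his commutator argument. We may assume that $B$ has a factor $\mathbb H^2$. The preimage $\tilde\Gamma$ of $\Gamma$ in $\tilde G=\mathbb R^{1+l}\times\tilde P_1\times\tilde P_2$, where $l\le1$, is a cocompact lattice.

Put $\zeta_i=\exp(4\pi\xi_i)$. The elements $(4\pi\chi(\xi_i),\zeta_i)$ act trivially on $M$, so they lie in $\tilde\Gamma$. Project away $SU_2$ if it occurs; its $\zeta_i$ is trivial. By (F3), the image of $\tilde\Gamma$ in $\tilde P_n$ is a cocompact lattice. It contains a finite-index subgroup of the centre, so its image in $\operatorname{Int}\mathfrak p_n$ is also a cocompact lattice. Let $\Lambda$ be a torsion-free finite-index subgroup of the latter.

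The Euler classes of the hyperbolic factors are linearly independent in $H^2(\Lambda;\mathbb R)$. Indeed, they are represented by nonzero multiples of the area forms. Each has square zero, and their product is a volume form on a closed manifold.

A class in $H_2(\Lambda;\mathbb Z)$ is represented by a relation $\prod[a_j,b_j]=1$. Lift the $a_j,b_j$ to $\tilde\Gamma$. The product of commutators then has zero component in $\mathbb R^{1+l}$. It is the central element of $\tilde P_n$ whose coordinates are the Euler numbers of the class.

Hence $\tilde\Gamma$ contains $\zeta_1^d$ and $\zeta_2^d$ for some $d>0$. It therefore contains the collinear vectors $4\pi d\chi(\xi_1)$ and $4\pi d\chi(\xi_2)$. Discreteness forces their ratio $\alpha$ to be rational. ∎
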